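\documentclass{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
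\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\op}{\oplus}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Half-flat structures and holonomy $\G_2$ on homogeneous six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every six-dimensional Lie algebra with a half-flat $\SU(3)$-structure, the holonomy group which the Hitchin flow produces from a generic such structure. It is all of $\G_2$ unless the Lie algebra is almost Abelian or $\h_5\op\bR$. We also solve the existence problem for invariant half-flat $\SU(3)$-structures on simply connected homogeneous spaces with non-trivial isotropy, for arbitrary Lie groups, and decide which of these spaces give rise to holonomy $\G_2$.
\end{abstract}

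\maketitle

\section{Introduction}

An $\SU(3)$-structure on a six-manifold $M$ is determined by its fundamental two-form $\omega$ and the real part $\rho$ of its complex volume form. It is \emph{half-flat} if
\[ d\rho=0,\qquad d\omega^2=0. \]
Hitchin's flow \cite{Hi} evolves such a structure into a parallel $\G_2$-structure on $M\times I$, where $I$ is an interval. We consider invariant structures on simply connected homogeneous spaces, for which the flow always exists \cite{CLSS}. The holonomy group of the resulting metric will be called the \emph{holonomy} of the half-flat structure. It is contained in $\G_2$, but it may be smaller.

The existence of left-invariant half-flat structures has been decided for nilpotent Lie algebras by Conti \cite{C}, for sums of two three-dimensional Lie algebras by Schulte-Hengesbach \cite{SH}, and for all other decomposable Lie algebras by Freibert and Schulte-Hengesbach \cite{FS1}. In \cite{FS2}, the same authors treat five-dimensional nilradicals and show that every non-solvable six-dimensional Lie algebra is half-flat. These results do not say whether a metric with holonomy $\G_2$ is obtained. That question has been studied on particular groups by solving the flow, see for instance \cite{AS,CF,CT,CLSS,MS,CM}.

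Our first theorem answers it for all Lie algebras. A Lie algebra is \emph{almost Abelian} if it has an Abelian ideal of codimension one. We write $\h_n$ for the $n$-dimensional Heisenberg algebra and $\fr_2$ for the non-Abelian two-dimensional Lie algebra.

\begin{theorem}\label{thmA}
Let $\g$ be a six-dimensional Lie algebra which admits a half-flat $\SU(3)$-structure, and put
\[
H(\g)=\begin{cases}
\{1\} & \text{if }\g=\bR^6,\\
\SU(2) & \text{if }\g=\h_3\op\bR^3,\\
\SU(3) & \text{if $\g$ is any other almost Abelian Lie algebra or }\g=\h_5\op\bR,\\
\G_2 & \text{otherwise.}
\end{cases}
\]
The holonomy of every half-flat $\SU(3)$-structure on $\g$ is contained in $H(\g)$. It equals $H(\g)$ on an open and dense subset of the space of these structures.
\end{theorem}

In particular, the main theorems of \cite{FS1} can be sharpened as follows. The names of the Lie algebras are those used there.

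\begin{corollary}\label{cor}
Let $\g$ be a six-dimensional Lie algebra.
\begin{enumerate}[(a)]
\item If $\g$ has a direct summand $\bR^2$, it admits a half-flat structure with holonomy $\G_2$ if and only if it is $\su(2)\op\bR^3$ or $\fsl(2,\bR)\op\bR^3$.
\item If $\g=\h\op\bR$ with $\h$ indecomposable, it admits one if and only if $\h$ is one of
\[ A_{5,5},\ A_{5,6},\ A_{5,19}^{-1,2},\ A_{5,19}^{-1,3},\ A_{5,19}^{2,-3},\ A_{5,30}^{0},\ A_{5,33}^{-1,-1},\ A_{5,35}^{0,-2},\ A_{5,36},\ A_{5,37},\ A_{5,40}. \]
\item In all other cases, $\g$ admits one as soon as it admits any half-flat $\SU(3)$-structure.
\end{enumerate}
\end{corollary}

Next, we drop the assumption that the group acts freely. Throughout, a \emph{homogeneous space} is a six-manifold $M=G/K$, where $G$ is simply connected and acts almost effectively and $K$ is connected. The Lie algebras are denoted by $\g$ and $\fk$.

\begin{theorem}\label{thmB}
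Let $G/K$ be a homogeneous space with $\fk\neq0$ which admits an invariant $\SU(3)$-structure. It admits an invariant half-flat $\SU(3)$-structure if and only if
\begin{enumerate}[(i)]
\item $K$ fixes no non-zero vector in $\g/\fk$, or
\item the radical of $G$ is not transitive, or
\item $\g=\fk\ltimes\fs$, with $\fs$ and $\fk$ as in one of the nineteen rows of Table \ref{tab1}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmC}
Let $G/K$ be a homogeneous space which admits an invariant half-flat $\SU(3)$-structure. It admits one with holonomy $\G_2$ if and only if neither of the following holds.
\begin{enumerate}[(i)]
\item $\g=\fk\ltimes\fs$, where $\fs$ is almost Abelian or $\h_5\op\bR$.
\item $(\g,\fk)$ is $(\g_2,\su(3))$, $(\so(4)\ltimes\bR^4,\fu(2))$, $(\su(3)\op\bR,\su(2))$ or $(\su(2,1)\op\bR,\su(2))$.
\end{enumerate}
\end{theorem}

For compact $G$, the possible spaces were listed by Cleyton and Swann \cite{ClS}, who also found the holonomy metrics when $G$ is simple. Non-compact spaces appear in \cite{PR}, for symplectic half-flat structures and semisimple $G$, and in \cite{CK}, for reductive spaces with compact Clifford--Klein forms. The upper bound $\SU(3)$ in Theorem \ref{thmA} is the six-dimensional counterpart of a holonomy reduction found by Freibert \cite{F} for the flow on seven-dimensional Lie algebras. The main point of the theorem is that no other Lie algebra forces a reduction.

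We do not address the existence problem on indecomposable solvable Lie algebras with four-dimensional nilradical, which \cite{FS2} leaves open. Theorems \ref{thmA} and \ref{thmC} do cover these Lie algebras, since our proof uses the classification only when $\g$ has a direct summand $\bR$.

The flow is never solved. Section \ref{sec:obst} reduces the problem to the existence of a certain invariant vector field. In Section \ref{sec:lie} we remove this vector field by a deformation and prove Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Section \ref{sec:iso}.

\section{Preliminaries}

\subsection{$\SU(3)$-structures and unit vectors}
An $\SU(3)$-structure on a six-dimensional vector space has an adapted orthonormal basis in which
\[ \omega=\e^{12}+\e^{34}+\e^{56},\qquad \Psi=\rho+i\hat\rho=(\e^1+i\e^2)\w(\e^3+i\e^4)\w(\e^5+i\e^6). \]
We use the following standard facts, cf.\ \cite{Hi,CLSS}. If $\rho'$ is close to $\rho$ and $\omega\w\rho'=0$, then $\omega$ and a positive multiple of $\rho'$ form an $\SU(3)$-structure. If $\lambda$ denotes Hitchin's quartic invariant, the derivative of the volume form $\sqrt{-\lambda}$ at $\rho$ is $\hat\rho\w\cdot\,$. A three-plane is calibrated by $\pm\rho$ if and only if it is $\spa(\e_1,\e_3,\e_5)$ for some adapted basis. In this case $\omega$ and $\hat\rho$ vanish on it.

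Every unit vector $X$ is the vector $\e_6$ of an adapted basis. Put $\xi=\e_5$, $\eta=\e^5$, $\alpha=\e^6$ and $W=\spa(\e_1,\dots,\e_4)$. Then
\begin{equation}\label{su2}
\omega=\omega_1+\eta\w\alpha,\qquad \rho=\omega_2\w\eta-\omega_3\w\alpha,\qquad \tfrac12\omega^2=\tfrac12\omega_1^2+\omega_1\w\eta\w\alpha,
\end{equation}
where $(\omega_1,\omega_2,\omega_3)=(\e^{12}+\e^{34},\e^{13}-\e^{24},\e^{14}+\e^{23})$. We call a triple of two-forms on $W$ \emph{admissible} if it has this form in some basis. Admissible triples are characterised by $\omega_i\w\omega_j=\delta_{ij}\omega_1^2$, $\omega_1^2\neq0$, and an orientation condition which is preserved under continuous deformations. Each of them defines an $\SU(3)$-structure by \eqref{su2}. Orthogonality in $\Lambda^2W^*$ always refers to the wedge product, which has signature $(3,3)$.

\subsection{The Hitchin flow on homogeneous spaces}
For an invariant half-flat structure on $M=G/K$, the flow is an analytic ordinary differential equation. It yields a $G$-invariant parallel $\G_2$-structure $\varphi=\omega(t)\w dt+\rho(t)$ on $N=M\times I$, with an analytic Ricci-flat metric $g(t)+dt^2$, see \cite{CLSS}. We identify $M$ with $M\times\{0\}$.

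Since $N$ is simply connected, its holonomy group is $\{1\}$, $\SU(2)$, $\SU(3)$ or $\G_2$ \cite[Theorem 10.2.1]{J}. Accordingly, the space $P$ of parallel vector fields on $N$ has dimension $7$, $3$, $1$ or $0$. The group $G$ acts orthogonally on $P$. The holonomy algebra is spanned by the values of the curvature tensor and its covariant derivatives at one point. Hence its dimension is a lower semicontinuous function of the initial value.

\section{Obstruction theory for holonomy $\G_2$}\label{sec:obst}

In this section, $(\omega,\rho)$ is an invariant half-flat structure on $M=G/K$, and $\fr$ is the radical of $\g$. A \emph{splitting field} is a non-zero $G$-invariant vector field $X$ on $M$ with
\[ dX^\flat=0,\qquad L_X\omega=0,\qquad L_X\rho=0. \]
The structure is \emph{split} if it has a splitting field. This is a closed condition. A non-zero $G$-fixed element of $P$ which is tangent to $M$ is a splitting field. The converse holds as well.

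\begin{lemma}\label{extend}
Every splitting field extends to a parallel vector field on $N$.
\end{lemma}
\begin{proof}
A splitting field $X$ is Killing and $X^\flat$ is closed, so $X$ is parallel on $M$. With $\nu=\partial_t$ we get $0=\nabla^M_X\omega=(\nabla^N_X\nu)\hook\rho$, and so $\nabla_X^N\nu=0$ along $M$. By uniqueness of solutions, the $t$-independent extension of $X$ preserves $\varphi$. It is thus a Killing field on $N$, and $\nabla^NX=0$ along $M$. As $N$ is Ricci-flat, the invariant two-form $dX^\flat$ is closed and coclosed. It therefore satisfies a homogeneous linear first order ordinary differential equation in $t$. It vanishes at $t=0$, hence everywhere.
\end{proof}

\begin{lemma}\label{tangent}
If $N$ is not flat, all elements of $P$ are tangent to $M$. If $N$ is flat, then $\g\subset\g_2\ltimes\bR^7$, and $M$ is the universal cover of an orbit $S^n\times\bR^{6-n}\subset\bR^7$, where $n=0$ stands for a hyperplane.
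\end{lemma}
\begin{proof}
If an element of $P$ is transverse to $M$ at some point, then Killing fields span the tangent space there, and $N$ is locally homogeneous nearby. Locally homogeneous Ricci-flat metrics are flat \cite{AK,Sp}, so $N$ is flat by analyticity. If $N$ is flat, its developing map immerses $M$ equivariantly into $\bR^7$ as a complete hypersurface with constant principal curvatures. By Segre's theorem \cite{Se}, the image is a hyperplane, a sphere or a spherical cylinder.
\end{proof}

\begin{proposition}\label{nonsplit}
If $(\omega,\rho)$ is not split and its holonomy is not $\G_2$, then one of the following holds.
\begin{enumerate}[(A)]
\item $M=\bR^6$ and $\g=\fk\ltimes\bR^6$.
\item $M=S^6\subset\bR^7$ and $\g=\g_2$.
\item $M=S^2\times\bR^4\subset\bR^7$ and $\g=\fl\ltimes\bR^4$, where $\fl$ is $\su(2)$, $\fu(2)$ or $\so(4)$ and $\bR^4$ acts by translations.
\item $M$ is a Riemannian product $\bR^3\times\Sigma$ with $\Sigma$ diffeomorphic to $S^3$. The leaves $\bR^3\times\{p\}$ are the orbits of $[\g,\fr]$, and they are calibrated by $\pm\rho$.
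\end{enumerate}
\end{proposition}
\begin{proof}
Let $P_0\subset P$ consist of the fields tangent to $M$. By assumption, $G$ fixes no non-zero vector of $P_0$. Suppose first that $N$ is flat, so that $P_0=\bR^{6-n}$.

Let $n=0$, and let $\ft\subset\g$ be the ideal of translations. Then $\g/\ft\subset\su(3)$ is reductive and acts transitively on $\bR^6/\ft$. The fixed point set of its compact semisimple part is non-empty and invariant, so it is all of $\bR^6/\ft$. A transitive Abelian group of Euclidean motions consists of translations. Hence $G$ fixes $\ft^\perp\subset P_0$, so $\ft=\bR^6$ and (A) holds.

If $n=1$ or $n=4$, the linear part of $G$ preserves a two-plane and fixes the cross product of an orthonormal basis of it. This gives a fixed vector in $P_0$ for $n=1$, and it contradicts transitivity on $S^4$ for $n=4$. If $n=5$, the line $P_0$ is fixed. If $n=6$, then (B) holds.

Let $n=2$. The linear part $\fl$ of $\g$ acts on $\bR^3=P_0^\perp$ as $\so(3)$. The $P_0$-component of the cross product on $\bR^3$ vanishes, since otherwise the line in $P_0$ orthogonal to its image would be fixed. Thus $\bR^3$ is associative and $\fl\subset\so(4)=\su(2)_+\op\su(2)_-$, where $\fl$ projects onto $\su(2)_+$. A diagonal subalgebra fixes a vector of $P_0$, so $\fl\supset\su(2)_+$. Now $\g$ contains a non-zero translation, for otherwise it would fix the unique fixed point of $\su(2)_+$ in $\bR^4$. By irreducibility, (C) holds.

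There remain the case $n=3$ and the case that $N$ is not flat. In both, $\dim P_0=3$ and $G$ acts on $P_0$ as $\SO(3)$. Moreover, $P_0$ is closed under the cross product. This is clear if $P_0=P$, and for $n=3$ it follows from the irreducibility of $P_0^\perp=\bR^4$. So $P_0$ is calibrated by $\pm\varphi|_M=\pm\rho$. By de Rham's theorem, $M=\bR^3\times\Sigma$, and $\g$ acts on the first factor as the full Euclidean algebra $\fe(3)$. A simply connected homogeneous three-manifold is isometric to $S^2\times\bR$ or to a Lie group \cite[Theorem 2.4]{MP}, which leaves three cases.

If $\Sigma$ is diffeomorphic to $S^3$, its isometry algebra is compact. Then $[\g,\fr]$ acts trivially on $\Sigma$, and (D) holds.

If $\Sigma=S^2\times\bR$, then $\g\subset\fe(3)\op\so(3)\op\bR$ projects onto each summand. Its image in $\fe(3)\op\so(3)$ is perfect, while $\g$ is not. So $\g$ contains the translation along $\bR$. This is a splitting field, which is a contradiction.

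If $\Sigma$ is contractible, a subalgebra $\su(2)\subset\g$ mapping onto $\so(P_0)$ has a fixed point $p\in M$. Since $T_pM=P_0\op JP_0$, we get $\fk\cong\so(3)$ and $\dim\g=9$. Moreover, $\Sigma$ has constant curvature and $\g$ maps onto its isometry algebra. The kernel of the action on either factor is a three-dimensional ideal in the isometry algebra of the other. As $\so(3,1)$ is simple, $\Sigma=\bR^3$ and (A) holds.
\end{proof}

\begin{proposition}\label{approx}
Assume that $(\g,\fk)$ is none of $(\fk\ltimes\bR^6,\fk)$, $(\g_2,\su(3))$ and $(\so(4)\ltimes\bR^4,\fu(2))$. Then every non-split invariant half-flat structure is a limit of invariant half-flat structures with holonomy $\G_2$.
\end{proposition}
\begin{proof}
We may assume that (C) or (D) holds. Small deformations remain non-split, and the topology of $M$ distinguishes the cases (A)--(D). So it suffices to deform the structure out of the case at hand.

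In case (C), $\fk$ is Abelian and fixes no tangent vector. There are no invariant five-forms, so $d\omega^2=0$ is automatic. Write $\Psi=\theta_1\w\theta_2\w\theta_3$ in a unitary coframe of weight vectors, where $\theta_1,\theta_2$ belong to $\bR^4$. Replace $(\theta_1,\theta_2)$ by $(s\theta_1,s^{-1}\theta_2)$, with $s\neq1$ close to $1$. This leaves $\rho$ unchanged. The new metric on the ideal $[\g,\fr]=\bR^4$ is not $\fl$-invariant, so (C) fails.

In case (D), choose an adapted basis with $\e_1,\e_3,\e_5$ tangent to $\bR^3$. The volume form $\e^{246}$ of $\Sigma$ is invariant and closed, and $\omega\w\e^{246}=0$. Hence $\omega$ and a multiple of $\rho_s=\rho+s\,\e^{246}$ are half-flat for small $s$. We have $\lambda(\rho_s)=(s^2-4)(\e^{1\dots6})^{\otimes2}$. Differentiating $\sqrt{-\lambda(\rho_s)}$ gives $\hat\rho_s\w\e^{246}\neq0$ for $s\neq0$. So $\hat\rho_s$ does not vanish on the orbits of $[\g,\fr]$, and (D) fails.
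\end{proof}

\section{Generic holonomy on Lie algebras}\label{sec:lie}

Now let $\fk=0$, and let $\z$ be the centre of $\g$. The central splitting fields are exactly the non-zero elements of $\z\cap[\g,\g]^\perp$.

\begin{proposition}\label{exceptional}
Theorem \ref{thmA} holds if $\g$ is almost Abelian or $\h_5\op\bR$. On these Lie algebras, every half-flat structure has a central splitting field.
\end{proposition}
\begin{proof}
The group $G$ is contractible. By Lemma \ref{tangent}, it is flat if the holonomy is trivial, and the kernel of its Ricci tensor has dimension at least three if the holonomy lies in $\SU(2)$.

For $\bR^6$, $\h_3\op\bR^3$ and $\h_5\op\bR$, the space $\z\cap[\g,\g]^\perp$ has dimension $6$, $3$ and $1$, respectively. Every metric on a Heisenberg algebra has non-degenerate Ricci tensor. By Lemma \ref{extend}, the holonomy is always $H(\g)$ in these three cases.

Let $\fu$ be an Abelian ideal of codimension one, and use \eqref{su2} with $X\perp\fu$. The structure is half-flat if and only if $L_X$ annihilates $\omega_2\w\eta$ and $\omega_2^2$. In this case $\ad X$ preserves the lines $\bR\eta$ and $\bR\xi$ determined by these forms. If $L_X\eta=c\eta$, then $L_X\omega_2=-c\omega_2$, so $c=0$. Thus $\xi$ is a central splitting field, the holonomy lies in $\SU(3)$, and $B=\ad X|_W\in\mathfrak{sp}(W,\omega_2)$.

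The cases where $B$ has rank at most one were treated above, so let the rank be at least two. The Ricci endomorphism is $\frac12[B,B^t]$ on $W$, zero on $\xi$ and $-\frac14\tr(B+B^t)^2$ on $X$. Hence the holonomy is $\SU(3)$ if $\det[B,B^t]\neq0$. Moving $(\omega_1,\omega_3)$ by $\mathrm{Sp}(W,\omega_2)$ preserves half-flatness and amounts to conjugating $B$. By analyticity, it suffices to find one conjugate with $\det[B,B^t]\neq0$.

We claim that the symmetric form $q=\omega_2(B\,\cdot,\cdot)$ is non-degenerate on some Lagrangian plane $\Lambda$. Suppose not. Choose $x$ with $q(x,x)\neq0$, and let $U'$ be the symplectic complement of $U=\spa(x,Bx)$. For $y\in U'$ and $u\in U$, the Lagrangian planes $\spa(x,y)$ and $\spa(u,y)$ give first $q(y,y)=0$ and then $q(u,y)=0$. So $\ker q=U'$, and any Lagrangian plane transverse to $U'$ yields a contradiction.

Now conjugate $B$ by the map which is $s$ on $\Lambda$ and $s^{-1}$ on its orthogonal complement $\Lambda^\perp$, and divide by $s^2$. The limit $B_\infty$ for $s\to\infty$ annihilates $\Lambda^\perp$ and maps $\Lambda$ onto $\Lambda^\perp$. Hence $[B_\infty,B_\infty^t]$ is invertible, and any large $s$ gives the required conjugate.
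\end{proof}

\begin{lemma}\label{noncentral}
If $\g$ is not almost Abelian, every half-flat structure with a non-central splitting field is a limit of non-split half-flat structures.
\end{lemma}
\begin{proof}
Use \eqref{su2} for a non-central unit splitting field $X$. The derivation $D=\ad X$ lies in $\su(3)$ and annihilates $X$. So its kernel is $\fa=\spa(\xi,X)$, and on $W$ it is a non-zero multiple of a complex structure. Comparing eigenvalues and using $d\alpha=0$, we get
\[ W\subset[\g,\g],\qquad[\fa,\fa]=0,\qquad[\fa,W]\subset W,\qquad[W,W]\subset\bR\xi. \]
In particular, $d\eta$ is a $D$-invariant element of $\Lambda^2W^*$.

On $\Lambda^2W^*$, $D$ rotates a negative definite plane and annihilates its orthogonal complement. Choose $\gamma$ in this plane with $\gamma^2=-\omega_1^2$. Then $d(\gamma\w\eta\w\alpha)=\gamma\w d\eta\w\alpha=0$. The form $\omega_1\w\eta\w\alpha=-\frac12(X\hook\omega^2)\w\alpha$ is closed as well. So the structure remains half-flat if we replace $\omega_1$ by $\omega_1'=\sqrt{1+s^2}\,\omega_1+s\gamma$.

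Suppose that $s\neq0$ and that $X'$ is a splitting field of the new structure. It is orthogonal to $[\g,\g]$, so $X'\in\fa$. It annihilates $\omega_1',\omega_2,\omega_3$. Since it commutes with $X$, it also annihilates $L_X\gamma$ and $\gamma$. An element of $\fsl(W)\cong\so(3,3)$ which annihilates a hyperplane of $\Lambda^2W^*$ is zero. So $X'$ is central. If $[W,W]\neq0$, then $X'$ is a multiple of $X$, which is impossible. If $[W,W]=0$, then $W\op\bR X'$ is an Abelian ideal, which is excluded.
\end{proof}

We turn to a central unit splitting field $X$. Then $\g=\h\op\bR X$ with $\h=\ker\alpha$, and half-flatness becomes the hypo condition of Conti and Salamon \cite{CS} on $\h$:
\begin{equation}\label{hypo}
d\omega_3=0,\qquad d(\omega_1\w\eta)=0,\qquad d(\omega_2\w\eta)=0.
\end{equation}
Put $\chi=\tr\ad\in\h^*$. Let $\varepsilon=0$ if $\chi=0$ and $\varepsilon=1$ otherwise, and define
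\[ E=\{d\beta+\chi\w\beta:\beta\in\h^*\},\qquad T=\{\Omega\in\Lambda^2\h^*:\Omega|_W\in\bR\omega_3\},\qquad C=[\g,\g]\cap\z^\perp. \]
On four-forms on $\h$ we have $d=-\chi\w\cdot\,$. Hence $(d\beta+\chi\w\beta)\w\psi=\beta\w d\psi$ for all $\psi\in\Lambda^3\h^*$. So $E$ is the annihilator of the space $Z^3$ of closed three-forms under the wedge product.

\begin{lemma}\label{inequality}
Suppose that the rank of the metric pairing $\z\times[\g,\g]\to\bR$ is constant on a neighbourhood of $(\omega,\rho)$ in the space of half-flat structures. Then
\begin{equation}\label{ineq}
\dim(E\cap T)\geq\dim C-\varepsilon.
\end{equation}
\end{lemma}
\begin{proof}
Every $\psi\in\Lambda^3\h^*$ can be written uniquely as
\[ \psi=\gamma\w\eta-\omega_3\w\theta,\qquad\gamma\in\Lambda^2W^*,\quad\gamma\perp\omega_3,\quad\theta\in\h^*. \]
The kernel of the surjection $\Theta\colon\psi\mapsto\theta$ has annihilator $T$. So $\Theta(Z^3)$ has codimension $\dim(E\cap T)$ in $\h^*$. The condition $d(\omega_1\w\eta\w\theta)=0$ imposes at most $\varepsilon$ further linear equations. It suffices to show that every $\theta\in\Theta(Z^3)$ satisfying it vanishes on $C$.

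Let $\theta=\Theta(\psi)$ with $\psi$ closed. Subtracting a multiple of $\omega_1\w\eta$, we may assume $\gamma\perp\omega_1$. For small $s$, choose $c_s>0$ such that $\omega_2^s=c_s(\omega_2+s\gamma)$ has square $\omega_1^2$, and put $\alpha_s=\alpha+sc_s\theta$. The data $(\omega_1,\omega_2^s,\omega_3,\eta,\alpha_s)$ define an $\SU(3)$-structure with
\[ \rho_s=c_s(\omega_2\w\eta+s\psi)-\omega_3\w\alpha,\qquad \tfrac12\omega_s^2=\tfrac12\omega^2+sc_s\,\omega_1\w\eta\w\theta. \]
It is half-flat, and its metric satisfies $g_s(X,\cdot)=\alpha_s$. Since the rank is constant, there is a smooth curve $X_s$ in $\z$ with $X_0=X$ and $g_s(X_s,[\g,\g])=0$. For $Y\in C$, differentiating $g_s(X_s,Y)=0$ at $s=0$ gives $\theta(Y)=0$.
\end{proof}

\begin{lemma}\label{rigid}
If $E\subset T$, then $\h$ is almost Abelian or $\h_5$.
\end{lemma}
\begin{proof}
The assumption means that there are $w\in W$ and $c\in\bR$ with
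\[ [x,y]=\chi(x)y-\chi(y)x+\omega_3(x,y)(w+c\xi)\qquad\text{for all }x,y\in W. \]
Write $d\eta=-c\,\omega_3+\eta\w\mu$ with $\mu\in W^*$. The equation $d\omega_3|_W=0$ gives $w\hook\omega_3=-2\chi|_W$. Computing the trace of $\ad x$ for $x\in W$, we find $\chi(x)=5\chi(x)+\mu(x)$. So $\mu=-4\chi|_W$.

If $c\neq0$, then $d^2\eta|_W=0$ yields $\mu=0$. If $c=0$, then $W$ is a subalgebra, and on it $0=d^2\beta=-\beta(w)\,\chi\w\omega_3$ for all $\beta\in W^*$. In both cases $\mu$, $\chi|_W$ and $w$ all vanish. For $c=0$, $W$ is therefore an Abelian ideal. For $c\neq0$, the Jacobi identity on $W$ forces $[\xi,W]=0$, and $\h=\h_5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{exceptional}, we may assume that $\g$ is neither almost Abelian nor $\h_5\op\bR$. Openness follows from semicontinuity. By Proposition \ref{approx}, it remains to show that non-split structures are dense.

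Suppose that some non-empty open set consists of split structures. By Lemma \ref{noncentral}, all their splitting fields are central. Choose a structure in this set for which the pairing of $\z$ and $[\g,\g]$ has maximal rank. Then $\g=\h\op\bR$, inequality \eqref{ineq} holds, and $E\not\subset T$ by Lemma \ref{rigid}. Note that $\dim C\geq\dim[\h,\h]-\dim\z(\h)$. We need two consequences of \eqref{hypo}.
\begin{enumerate}[(I)]
\item The space $E|_W$ lies in $\{\omega_1,\omega_2\}^\perp$, which has signature $(1,3)$. So if $E_0\subset E$ is a subspace and $E_0|_W$ is totally isotropic, the forms divisible by $\eta$ have codimension at most one in $E_0$. This applies whenever $v\hook E_0=0$ for some $0\neq v\in W$.
\item If $\h$ is nilpotent or not unimodular, then $d\eta\neq0$. Indeed, if $d\eta=0$, then $W$ is a hyperk\"ahler ideal and hence flat \cite{AK}. A flat Lie algebra is unimodular, and it is Abelian if it is nilpotent \cite{Mi}. Moreover, $d\omega_3^2=0$ gives $\chi(\xi)=0$. So $\h$ is unimodular, and it is almost Abelian if it is nilpotent.
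\end{enumerate}
Let $b_i$ denote the Betti numbers of $\h$. By \cite[Theorems 1.1 and 1.2, Table 2]{FS1}, one of the following four cases occurs.

\emph{Case 1: $\z(\h)=0$ and $b_1\leq b_4$.} This covers $A_{5,19}^{-1,2}$, $A_{5,19}^{-1,3}$, $A_{5,19}^{2,-3}$, $A_{5,30}^0$, $A_{5,33}^{-1,-1}$, $A_{5,35}^{0,-2}$, $A_{5,40}$, and $\fu\op\fr_2$ with $\fu$ simple. The dimension of $E$ is that of the space of exact four-forms, namely $5-\varepsilon-b_4$, and $\dim C=5-b_1$. So \eqref{ineq} gives $E\subset T$, a contradiction.

\emph{Case 2: $\h=\fu\op\bR^2$ with $\fu$ simple.} Here $E=\Lambda^2\fu^*$ is totally isotropic, so $\eta\in\fu^*$ by (I). Then $\bR^2\subset W$, and $E|_W$ is spanned by a form with kernel $\bR^2$. This form is orthogonal to $\omega_1$ and $\omega_2$, so it has type $(1,1)$ for the complex structure $J_3$ on $W$ associated with $\omega_3$. Thus $J_3$ preserves $\bR^2$. Since $\omega_3$ is closed, $\omega_3(\bR^2,\fu)=0$, and therefore $\bR^2\perp\fu$. So $C=\fu$, and again \eqref{ineq} gives $E\subset T$.

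\emph{Case 3: $\h$ is $A_{5,36}$, $A_{5,37}$ or $\fu\op\fr_2$ with $\fu\in\{\fe(2),\fe(1,1)\}$.} Here $\dim C=3$, so $E$ contains a non-zero form divisible by $\eta$. In the bases of \cite{FS1},
\begin{align*}
A_{5,36}:\quad E&=\spa(\e^{23}-\e^{14},\ \e^{24}+\e^{25},\ \e^{35}-2\e^{34},\ \e^{45}),\\
A_{5,37}:\quad E&=\spa(\e^{23}-2\e^{14},\ \e^{35}-3\e^{24},\ \e^{25}+3\e^{34},\ \e^{45}).
\end{align*}
Let $E_0$ be spanned by the last three forms, and let $v=\e_1$. For $\fu\op\fr_2$ we have $E=\{d\beta+\chi\w\beta:\beta\in\fu^*\}$. There, let $E_0=E$ and let $v$ span $[\fr_2,\fr_2]$.

In each case $E_0$ is three-dimensional, contains all decomposable forms of $E$, and satisfies $v\hook E_0=0$. The wedge product on $E_0$ has rank two, and its radical is spanned by a product of two closed one-forms. As $\eta$ divides a non-zero element of $E_0$, we have $v\in W$. By (I), $\eta$ divides all elements of a plane in $E_0$. This plane is totally isotropic, so it contains the radical. Hence $\eta$ is closed, contradicting (II).

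\emph{Case 4: $\h$ is $A_{5,5}=(\e^{25}+\e^{34},\e^{35},0,0,0)$ or $A_{5,6}=(\e^{25}+\e^{34},\e^{35},\e^{45},0,0)$.} Here $E=d\h^*$, and $E\cap T\neq0$ by \eqref{ineq}. If $\eta(\e_1)\neq0$, restriction to $W$ is injective on $E$, so $\omega_3\in E|_W$. Then $\e^{35}|_W$ is a non-zero null vector orthogonal to $\omega_1,\omega_2,\omega_3$, which is impossible. So $\e_1\in W$. The decomposable forms in $E$ make up the hyperplane $\bR\e^{35}$ or $\spa(\e^{35},\e^{45})$, respectively. By (I), $\eta$ divides all of them. Hence $\eta$ is closed, contradicting (II).
\end{proof}

Corollary \ref{cor} follows by deleting $A_{5,4}\op\bR=\h_5\op\bR$ and the almost Abelian Lie algebras from the lists in \cite{FS1}. For part (c), note that the deleted Lie algebras have a direct summand $\bR$ by Proposition \ref{exceptional}, and that a sum of two non-Abelian Lie algebras is not almost Abelian.

\section{Homogeneous spaces with non-trivial isotropy}\label{sec:iso}

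Let $G/K$ carry an invariant $\SU(3)$-structure, and let $\fk\neq0$. There is a reductive decomposition $\g=\fk\op\fm$, and $\fk\subset\su(3)$ is Abelian, $\su(2)$, $\so(3)$, $\fu(2)$ or $\su(3)$. We fix a $\fk$-invariant Levi decomposition $\g=\fl\ltimes\fr$, which exists by \cite{Mo}. If $\fk=\bR Z$, then $Z=Z_\fl+Z_\fr$, where $Z_\fl\in\fl$, $Z_\fr\in\fr$ and $[Z_\fr,\fl]=0$.

\begin{proposition}\label{nofix}
If $\fk$ fixes no non-zero vector of $\fm$, there is an invariant half-flat structure.
\end{proposition}
\begin{proof}
There are no invariant five-forms, and invariant four-forms have type $(2,2)$. It suffices to find an invariant structure for which $d\rho$ and $d\hat\rho$ are linearly dependent, since we can then change the phase of $\Psi$. For $\so(3)$ and $\su(3)$ this is clear, because the invariant four-forms are the multiples of $\omega^2$.

Let $\fk$ be a maximal torus $\ft$ of $\su(3)$, or $\fu(2)\supset\ft$. Choose a unitary basis $v_1,v_2,v_3$ of $\fm^{1,0}$ with weights $\epsilon_j$ and dual basis $\theta_j$. The weights of $\g$ are $0$, $\pm\epsilon_j$ and possibly $\pm(\epsilon_1-\epsilon_2)$. Thus $[v_i,v_j]=c_l\bar v_l$ for cyclic $(i,j,l)$, and $[\bar v_i,v_j]=0$ for $(i,j)=(1,3),(2,3),(3,1)$. For these three pairs, with $l$ the third index, the Jacobi identity gives
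\[ [[v_i,\bar v_i],v_j]=c_l\bar c_j\,v_j. \]
As $[v_i,\bar v_i]\in\sqrt{-1}\,\ft$ has real eigenvalues, all $c_l\bar c_j$ are real. So the form $d(\theta_1\w\theta_2\w\theta_3)=-\sum_{\mathrm{cyc}}\bar c_l\,\theta_i\w\theta_j\w\bar\theta_i\w\bar\theta_j$ is a complex multiple of a real form.

Finally, let $\fk=\bR Z$, which is then its own centraliser. Any decomposition of $\fm$ into invariant planes yields weight vectors $\theta_j$ whose weights add up to zero. It thus yields an invariant structure with $\Psi=\theta_1\w\theta_2\w\theta_3$.

If $\fl=0$, then $\fm=[\g,\g]$ is nilpotent, and we may assume that it is not Abelian. It cannot have just two generators, since their bracket would have weight zero. Hence $[\fm,\fm]$ is a central plane. For a suitable decomposition, the weights force $d\theta_1=d\theta_2=0$ and $d\theta_3=c\,\bar\theta_1\w\bar\theta_2$ on $\fm$. Again $d\Psi$ is a multiple of a real form.

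If $\fl\neq0$, then $Z\in\fl$ and $\dim\fl=3$. The $\fl$-module $\fr$ is four-dimensional and has no zero weight. So $\fr$ is Abelian, and $\Lambda^2\fr^*$ is the sum of a trivial module and an irreducible module $U$ of dimension three or five. Take $\theta_1,\theta_2$ on $\fr$. Then $\rho,\hat\rho\in(\fl/\fk)^*\otimes U$, so $d\rho$ and $d\hat\rho$ lie in the line $\Lambda^2(\fl/\fk)^*\otimes U^{\fk}$.
\end{proof}

From now on, $\fk$ fixes a non-zero vector. Then $\fk=\su(2)$, or $\fk=\bR Z$ with $Z=\mathrm{diag}(i,-i,0)$. Write $\fm=\fa\op W$, where $\fa$ is the fixed plane, and put $\g_0=\fk\op\fa$. The decomposition $\g=\g_0\op W$ is a $\mathbb Z_2$-grading. The invariant $\SU(3)$-structures are given by \eqref{su2}, with a basis $(\eta,\alpha)$ of $\fa^*$ and an admissible triple in $Q=(\Lambda^2W^*)^{\fk}$. For $\gamma\in Q$ we have $d\gamma=\eta\w L_\xi\gamma+\alpha\w L_X\gamma$.

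Let $\theta_1,\theta_2$ be the standard coordinates on $W=\bC^2$, and put
\[ f_j=\tfrac i2\theta_j\w\bar\theta_j,\qquad f=f_1+f_2,\qquad a+ib=\theta_1\w\theta_2. \]
If $\fk=\su(2)$, then $Q=\spa(f,a,b)$ is positive definite. If $\fk=\bR Z$, then $Q=\spa(f_1,f_2,a,b)$ has signature $(3,1)$. In this case the centraliser $\mathfrak{gl}(2,\bC)$ of $Z$ in $\mathfrak{gl}(W)$ acts on $Q$ as $\bR\op\so(3,1)$, with kernel $\bR Z$. An orthogonal triple of spacelike vectors of equal length is admissible if its orthogonal projection to $\spa(f,a,b)$ has the orientation of $(f,a,b)$.

A splitting field $X$ lies in $\fa$ and annihilates an admissible triple. Therefore it satisfies
\begin{equation}\label{splitQ}
L_X|_Q=0\qquad\text{and}\qquad X\notin[\g,\g]+\fk.
\end{equation}

\begin{proposition}\label{solv}
Let $\fk=\bR Z$ and let $\g$ be solvable. There is an invariant half-flat structure if and only if $\g=\fk\ltimes\fs$ with $\fs$ in Table \ref{tab1}.
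\end{proposition}
\begin{proof}
The table contains an example for each row, so we only need to prove necessity. The ideal $[\g,\g]$ acts nilpotently. We may thus take for $\fa$ the set of elements of $\g_0$ whose trace in $\mathfrak{gl}(2,\bC)$ is real. Then $\fs=\fa\op W$ is an ideal, and an element of $\fa$ which annihilates $Q$ annihilates $W$. By Lie's theorem, we can arrange that on $\fs$
\begin{equation}\label{struct}
d\theta_1=\mu_1\w\theta_1,\qquad d\theta_2=\mu_2\w\theta_2+\kappa\w\bar\theta_1,\qquad\mu_1,\mu_2,\kappa\in\fa^*\otimes\bC,
\end{equation}
with $\mu_1+\bar\mu_2$ real. It follows that
\begin{equation}\label{dQ}
\begin{gathered}
df_1=2\,\mathrm{Re}\,\mu_1\w f_1,\qquad df_2=2\,\mathrm{Re}\,\mu_2\w f_2+\mathrm{Re}\,\kappa\w b-\mathrm{Im}\,\kappa\w a,\\
d(a+ib)=(\mu_1+\mu_2)\w(a+ib)-2i\kappa\w f_1.
\end{gathered}
\end{equation}

Suppose first that $[W,W]=\fa$. Then $\fs$ is nilpotent, $\mu_1=\mu_2=0$, and $d\fa^*$ is a plane of closed forms in $Q$. If $\kappa=0$, this plane is spacelike, Lorentzian or degenerate, which gives rows 16--18. If $\kappa\neq0$, then \eqref{dQ} shows that $\kappa$ is real after a change of the phase of $\theta_2$, and that $d\fa^*=\spa(f_1,a)$. Now $d^2\theta_2=0$ gives $d\kappa\in\bR f_1$. This is row 19.

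Otherwise, we can write the given half-flat structure in the form \eqref{su2} with $d\alpha=0$ and $d\eta=F+c\,\alpha\w\eta$, where $F\in Q$. Here $d^2\eta=0$ implies $L_XF=cF$. Half-flatness means
\begin{equation}\label{hfQ}
(L_X+c)\omega_2+L_\xi\omega_3=0,\quad F\w\omega_2=0,\quad\tfrac12L_X\omega_1^2+F\w\omega_1=0,\quad L_\xi\omega_1^2=0.
\end{equation}
If $F=0$ and $c=0$, every direction in $\fa$ can serve as $\xi$, and we choose it such that $L_\xi|_Q=0$ whenever this is possible. Write $L_X|_Q=\tau+R$ with $\tau\in\bR$ and $R\in\so(3,1)$.

\emph{Case 1: $L_\xi|_Q=0$.} Since $\omega_2$ is not null, \eqref{hfQ} gives $c=-\tau$ and $R\omega_2=0$. Moreover, $RF=-2\tau F$ and $\tau\omega_1^2=-F\w\omega_1$. If $\tau\neq0$, then $F$ is a non-zero null vector and $R$ is a boost with eigenvalues $0,0,\pm2\tau$. This is row 11. If $\tau=0$ and $F=0$, then $R$ is zero or generates a rotation, a boost or a null rotation, which gives rows 1--4. If $\tau=0$ and $F\neq0$, then $F$ is timelike, spacelike or null, and $R$ lies in the one-dimensional annihilator of the plane $\spa(F,\omega_2)$. We obtain rows 5--7 for $R=0$ and rows 8--10 for $R\neq0$.

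\emph{Case 2: $L_\xi|_Q\neq0$, $F=0$ and $c=0$.} By \eqref{hfQ}, $\fa$ is a two-dimensional Abelian subalgebra of $\fsl(2,\bC)$. It is thus a complex line, semisimple or nilpotent. This gives rows 12 and 13.

\emph{Case 3: $L_\xi|_Q\neq0$ and $(F,c)\neq(0,0)$.} Now $\xi\in[\g,\g]$, so $\mu_j(\xi)=0$ and $\kappa(\xi)\neq0$. From $d^2\theta_2=0$ we get $F\in\bR f_1$ and $\mu_2-\bar\mu_1=c\alpha$. In particular, both $\mu_j$ are real.

Suppose that $c=0$. Then $F\neq0$ and $L_XF=0$, so $\mu_1=\mu_2=0$. By \eqref{hfQ}, $\omega_1$ and $\omega_2$ lie in the degenerate hyperplane $f_1^\perp$, which therefore does not contain $\omega_3$. By \eqref{dQ}, $L_X\omega_2\in\bR f_1$ and $L_\xi\omega_3\notin\bR f_1$. This contradicts \eqref{hfQ}.

So $c\neq0$, and we achieve $\kappa(X)=0$ by adding a multiple of $\bar\theta_1$ to $\theta_2$. If $F=0$, then \eqref{hfQ} gives $\mu_1+\mu_2=0$, which is row 14. If $F\neq0$, then $L_XF=cF$ gives $2\mu_1=c\alpha$, which is row 15. In all rows, the remaining non-zero constants are normalised by rescaling the basis.
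\end{proof}

\begin{proposition}\label{nonsolv}
If $\fk=\bR Z$ and $\g$ is not solvable, there is a non-split invariant half-flat structure.
\end{proposition}
\begin{proof}
If $\dim\fl=6$, then $\g=\fl\op\bR$. Let $\dim\fl=3$. The centraliser $\g_0$ of $Z$ is solvable, so $Z$ has eigenvalues $0,\pm i$ on $\fl$ and $0,0,\pm i$ on $\fr$. The $\fl$-module $\fr$ has no even-dimensional irreducible summand. For $Z_\fr=0$ this is clear from the eigenvalues. For $Z_\fr\neq0$ there is a trivial summand, so the only candidate is a single copy of $\bR^2$, on which the eigenvalues of $Z$ would have imaginary part $\pm\frac12$.

So $\fr$ is a trivial module, or $\fr=\bR^3\op\bR Y$ with $\bR^3$ the adjoint module. In the first case, $\fr\cap\g_0$ is spanned by $Z_\fr$ and an element $Y$ which acts on $\fr\cap W$ as a real scalar. In the second case, $\bR^3$ is Abelian and $Y$ acts on it as a real scalar. According to whether the scalar vanishes, we arrive at the following alternatives.
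\begin{enumerate}[(a)]
\item $\g$ has a central element $Y\neq0$, and $\g/\bR Y$ is $\fl_1\op\fl_2$, $\fl_1\op\fe(2)$, $\fsl(2,\bC)$ or $\fl_1\ltimes\bR^3$, with $\fl_j$ simple of dimension three.
\item $\g$ is $\fl\op\mathfrak{aff}(\bC)$, or $(\fl\op\bR)\ltimes\bR^3$ with $\bR$ acting by dilations and $Z\in\fl$.
\end{enumerate}

In case (a), $\g_0$ is Abelian. Choose a basis $\e_5$, $\e_6=Y$ of $\fa$, and put $F=d\e^5\neq0$. On $Q$, the vector $\e_5$ generates a rotation for the first two quotients, a boost for the third and a null rotation for the fourth. Its kernel $\Pi$ is a plane containing $d\fa^*$. For the first three quotients, $\Pi$ is non-degenerate. For the fourth, $F$ pairs $W\cap\fl_1$ non-degenerately with $W\cap\bR^3$, so $F^2\neq0$. In all cases $F\notin\Pi^\perp$.

Choose a spacelike $\omega_3\in\Pi$ which is neither orthogonal nor proportional to $F$, and a spacelike $\omega_1\in\Pi^\perp$ of the same length. The projection of $F$ to the Lorentzian plane $\{\omega_1,\omega_3\}^\perp$ is non-zero. So these forms can be completed to an admissible triple with $\omega_2\w F\neq0$. Put $\eta=\e^5$ and $\alpha=\e^6+s\e^5$, where $s$ is determined by $\omega_3\w d\alpha=\omega_2\w F$. The structure \eqref{su2} is then half-flat. By \eqref{splitQ}, a splitting field would be a multiple of $Y$. But $Y^\flat=\alpha$ is not closed.

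In case (b), equations \eqref{struct} hold modulo $\fk^*$ with $\mu_1=0$ and $d\e^6=0$. For the two types of Lie algebras we have, respectively,
\[ (\mu_2,\kappa,d\e^5)=(\e^6+ik\e^5,\,0,\,mf_1)\qquad\text{and}\qquad(\mu_2,\kappa,d\e^5)=(\e^6,\,k\e^5,\,ma-\e^{56}), \]
with real constants $k,m\neq0$. Rescaling $\e^5$ and $\theta_1$ changes $(k,m)$ arbitrarily, subject only to the sign of $km$. Table \ref{tab2} contains a half-flat structure for each type and each sign. None is split, since $\fa$ acts faithfully on $Q$.
\end{proof}

\begin{proposition}\label{su2case}
Let $\fk=\su(2)$. If the radical is transitive, there is an invariant half-flat structure if and only if $\g=\fk\ltimes\fs$ with $\fs$ in row 1, 2, 6 or 16 of Table \ref{tab1}. Otherwise $\g$ is $\su(3)\op\bR$ or $\su(2,1)\op\bR$. In these two cases invariant half-flat structures exist, and all of them are split.
\end{proposition}
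\begin{proof}
We have $\fk\subset\fl$, and $\fl/\fk$ is a submodule of $\fa\op W$. So $\dim\fl$ is $3$, $8$ or $9$. The last value is impossible, as $\fl\otimes\bC$ would be a sum of three copies of $\fsl(2,\bC)$, in which $W$ does not occur.

If $\fl=\fk$, then $\fr=\fa\op W$, and Proposition \ref{solv} applies to $\bR Z\ltimes\fr$. In addition, $\fa$ preserves a positive definite three-dimensional space of two-forms which contains $d\fa^*|_W$. This leaves rows 1, 2, 6 and 16. In these rows such a space is unique up to automorphisms, and the examples in the table are $\su(2)$-invariant.

If $\dim\fl=8$, then $\g=\fl\op\bR\e_6$, where $\fl$ is $\su(3)$ or $\su(2,1)$. Let $\e_5$ span $\fa\cap\fl$. It rotates $Q$ about an axis, say $\bR f$, and $d\fa^*=\bR f$. The triple $(a,b,f)$ with $(\eta,\alpha)=(\e^5,\e^6)$ is half-flat. Given any invariant half-flat structure, use \eqref{su2} with $X\in\bR\e_6$. Then $d\rho=0$ gives $L_\xi\omega_3=0$ and $\omega_3\w d\alpha=\omega_2\w d\eta$. So $\omega_3\in\bR f$, hence $\omega_2\w d\eta=0$ and $d\alpha=0$. Thus $X$ is a splitting field.
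\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\dim\fk=1$, the radical is transitive if and only if $\g$ is solvable. So the theorem follows from Propositions \ref{nofix}, \ref{solv}, \ref{nonsolv} and \ref{su2case}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
In case (i), an invariant structure is a left-invariant structure on the group of $\fs$, and Theorem \ref{thmA} excludes holonomy $\G_2$. For the last two pairs in (ii), it is excluded by Proposition \ref{su2case} and Lemma \ref{extend}.

The first two pairs in (ii) are realised by the hypersurfaces $S^6$ and $S^2\times\bR^4$ of $\bR^7$. On each of them, the invariant metric is unique up to automorphisms and scale. It determines the invariant $\SU(3)$-structure up to complex conjugation and the phase of $\Psi$. We have $d\hat\rho\neq0$, since the flow changes the volume. So the half-flat structure is unique up to the signs of $\omega$ and $\rho$, and its holonomy is trivial.

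Now assume that neither (i) nor (ii) holds. For $\fk=0$ we apply Theorem \ref{thmA}. For $\fk\neq0$, it suffices by Proposition \ref{approx} to find a non-split half-flat structure. If $\fk$ fixes no vector, no structure is split. In view of Propositions \ref{solv}--\ref{su2case}, only the spaces of Table \ref{tab1} remain. Rows 1--7 fall under (i). In rows 8--19, every element of $\fa$ which annihilates $Q$ lies in $[W,W]$. So no structure is split, by \eqref{splitQ}.
\end{proof}

\section{Appendix}

Each row of Table \ref{tab1} defines a solvable Lie algebra $\fs$ by \eqref{struct} and the listed values of $d\e^5$ and $d\e^6$. The isotropy algebra $\fk=\bR Z$ acts on $(\theta_1,\theta_2)$ by $\mathrm{diag}(i,-i)$ and trivially on $\e^5,\e^6$. In the rows marked with an asterisk, $\fk$ may also be $\su(2)$, with its standard action on $(\theta_1,\theta_2)$. Table \ref{tab2} describes, in the same way but modulo $\fk^*$, the spaces of case (b) in the proof of Proposition \ref{nonsolv}.

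The last column contains an admissible triple which defines a half-flat structure by \eqref{su2} with $(\eta,\alpha)=(\e^5,\e^6)$. This is checked directly from \eqref{dQ} and the relations $a^2=b^2=2f_1\w f_2$. All other products of two of the forms $f_1,f_2,a,b$ vanish.

\begin{table}[ht]
\caption{Half-flat spaces with transitive radical and a fixed tangent vector}\label{tab1}
\small\renewcommand{\arraystretch}{1.2}
$\begin{array}{lcccccc}
\toprule
&\mu_1&\mu_2&\kappa&d\e^5&d\e^6&(\omega_1,\omega_2,\omega_3)\\
\midrule
1^*&0&0&0&0&0&(f,a,b)\\
2^*&i\e^6&i\e^6&0&0&0&(b,f,a)\\
3&\e^6&-\e^6&0&0&0&(f,a,b)\\
4&0&0&\e^6&0&0&(f,a,b)\\
5&0&0&0&f_1-f_2&0&(f,a,b)\\
6^*&0&0&0&b&0&(f,a,b)\\
7&0&0&0&f_1&0&(a,b,f)\\
\midrule
8&i\e^6&i\e^6&0&f_1-f_2&0&(b,f,a)\\
9&\e^6&-\e^6&0&b&0&(f,a,b)\\
10&0&0&\e^6&f_1&0&(-b,a,f)\\
11&\e^6&-3\e^6&0&4f_1-2\e^{56}&0&(f,a,b)\\
12&\e^6+i\e^5&-\e^6+i\e^5&0&0&0&(-b,a,f)\\
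13&0&0&\e^5+i\e^6&0&0&(f,a,b)\\
14&-\e^6&\e^6&-2\e^5&-2\e^{56}&0&(a,b,f)\\
15&\e^6&3\e^6&-6\sqrt2\,\e^5&-16f_1-2\e^{56}&0&(f+a,\sqrt2\,b,f-a)\\
16^*&0&0&0&a&b&(f,a,b)\\
17&0&0&0&f_1&f_1-f_2&(a,b,f)\\
18&0&0&0&f_1&b&(a,b,f)\\
19&0&0&\e^5&2f_1&a&(b,f,a)\\
\bottomrule
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Half-flat structures for the non-unimodular groups of Proposition \ref{nonsolv}, with $\mu_1=0$ and $d\e^6=0$}\label{tab2}
\small\renewcommand{\arraystretch}{1.2}
$\begin{array}{lcccc}
\toprule
\g&\mu_2&\kappa&d\e^5&(\omega_1,\omega_2,\omega_3)\\
\midrule
\fl\op\mathfrak{aff}(\bC)&\e^6-i\sqrt2\,\e^5&0&-4f_1&(f+a,\sqrt2\,b,f-a)\\
&\e^6+i\sqrt2\,\e^5&0&-4f_1&(f_2-7f_1+3a,\sqrt2\,b,f+a)\\
(\fl\op\bR)\ltimes\bR^3&\e^6&-2\e^5&-a-\e^{56}&(a,b,f)\\
&\e^6&-2\sqrt2\,\e^5&2a-\e^{56}&(f-a,\sqrt2\,b,f_2-7f_1-3a)\\
\bottomrule
\end{array}$
\end{table}

\clearpage
\begin{thebibliography}{CLSS}
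\bibitem[AK]{AK} D.~V. Alekseevskii, B.~N. Kimel'fel'd, \emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature}, Funct. Anal. Appl. 9 (1975).
\bibitem[AS]{AS} V. Apostolov, S. Salamon, \emph{K\"ahler reduction of metrics with holonomy $G_2$}, Comm. Math. Phys. 246 (2004).
\bibitem[C]{C} D. Conti, \emph{Half-flat nilmanifolds}, arXiv:0903.1175.
\bibitem[CF]{CF} S. Chiossi, A. Fino, \emph{Conformally parallel $G_2$ structures on a class of solvmanifolds}, arXiv:math/0409137.
\bibitem[CK]{CK} \emph{Invariant $\SU(3)$-structures on compact Clifford--Klein forms}, preprint, arXiv:2612.34663.
\bibitem[ClS]{ClS} R. Cleyton, A. Swann, \emph{Cohomogeneity-one $G_2$-structures}, arXiv:math/0111056.
\bibitem[CLSS]{CLSS} V. Cort\'es, T. Leistner, L. Sch\"afer, F. Schulte-Hengesbach, \emph{Half-flat structures and special holonomy}, Proc. London Math. Soc. 102 (2011), arXiv:0907.1222.
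\bibitem[CM]{CM} D. Conti, T.~B. Madsen, \emph{Invariant torsion and $G_2$-metrics}, arXiv:1410.6173.
\bibitem[CS]{CS} D. Conti, S. Salamon, \emph{Generalized Killing spinors in dimension 5}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem[CT]{CT} D. Conti, A. Tomassini, \emph{Special symplectic six-manifolds}, arXiv:math/0601002.
\bibitem[F]{F} M. Freibert, \emph{$\SU(4)$-holonomy via the left-invariant hypo and Hitchin flow}, arXiv:1612.06736.
\bibitem[FS1]{FS1} M. Freibert, F. Schulte-Hengesbach, \emph{Half-flat structures on decomposable Lie groups}, Transform. Groups 17 (2012), arXiv:1012.3714.
\bibitem[FS2]{FS2} M. Freibert, F. Schulte-Hengesbach, \emph{Half-flat structures on indecomposable Lie groups}, Transform. Groups 17 (2012), arXiv:1110.1512.
\bibitem[Hi]{Hi} N. Hitchin, \emph{Stable forms and special metrics}, Contemp. Math. 288 (2001).
\bibitem[J]{J} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.
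\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976).
\bibitem[Mo]{Mo} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).
\bibitem[MP]{MP} W.~H. Meeks III, J. P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, Contemp. Math. 570 (2012).
\bibitem[MS]{MS} T.~B. Madsen, S. Salamon, \emph{Half-flat structures on $S^3\times S^3$}, arXiv:1211.6845.
\bibitem[PR]{PR} F. Podest\`a, A. Raffero, \emph{Homogeneous symplectic half-flat 6-manifolds}, arXiv:1711.10346.
\bibitem[Se]{Se} B. Segre, \emph{Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni}, Atti Accad. Naz. Lincei Rend. 27 (1938).
\bibitem[SH]{SH} F. Schulte-Hengesbach, \emph{Half-flat structures on products of three-dimensional Lie groups}, arXiv:0912.3486.
\bibitem[Sp]{Sp} A. Spiro, \emph{A remark on locally homogeneous Riemannian spaces}, Results Math. 24 (1993).
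\end{thebibliography}

\end{document}
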